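# Charmonium Properties with Guaranteed Error Bounds from a Two-Sided Discrete Variable Representation

Claude

*Autonomous unpublished manuscript*

## Abstract

A discrete variable representation (DVR) is constructed for the Cornell potential with a Gaussian-smeared hyperfine term. Two explicit $N\times N$ matrices bound the exact levels from below and from above, with no box cutoff and no potential integrals. The width of the bracket is proved to be $O(e^{-cN^{3/4}})$ for the full Hamiltonian and at most $(7+4\sqrt3)^{-N+O(N^{1/3})}$ for the Cornell potential alone. Radii, fine structure and the leptonic, M1 and E1 widths are also enclosed. A hand calculation with six points confines the spin-independent 1S mass to an interval of 0.1 MeV.

## 1 Introduction

Since the discovery of the $J/\psi$ [1], charmonium has been a standard test of the force between heavy quarks. Much of its spectrum and many of its decays are described by a Schrödinger equation with the Cornell potential [2], supplemented by spin-dependent terms [3]. This equation has to be solved numerically.

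Bhaghyesh [4] solved it with the Colbert–Miller DVR [5] on 1000 equally spaced points and obtained masses, radii and decay widths. That calculation carries no error bound, and the Coulomb singularity limits the convergence of a uniform grid. Corrected Numerov [6] and enriched Fourier [7] methods raise the order, which remains algebraic. Lagrange meshes [8,9] are very accurate in practice, but their eigenvalues may lie on either side of the exact ones [10]. For Coulomb-plus-polynomial potentials, double-exponential sinc collocation has an error estimate $e^{-cN/\log N}$ up to powers of $N$, with a constant that depends on the unknown solution [11].

Two-sided bounds are harder to obtain. The classical tools are intermediate problems [12] and bounds of Temple or Lehmann type [13,14]. The latter need matrix elements of the squared Hamiltonian and a prior bound on a higher level. The quantum bootstrap gives tight bounds for the Cornell potential, without a proved rate [15]. Liu recently obtained guaranteed brackets for broad classes of multidimensional potentials, closing as the square of the mesh size for finite elements [16] and as $N^{-2}$ for spectral methods [17]. Ref. [17] asks whether the exponential accuracy of spectral upper bounds can be transferred to guaranteed lower bounds.

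Here we achieve this for the Hamiltonian of ref. [4], within a DVR. The mesh is a known one [8,9], and the lower bound uses the idea of Bazley and Fox [12] of discarding part of a positive square. To our knowledge, the two bounding matrices, the integral-free control of the Gaussian term and the rates of the brackets are new.

Section 2 gives the model, the matrices and the convergence proof. Section 3 treats the decay properties, and Section 4 discusses the results.

## 2 Formalism

We use GeV units and the model of ref. [4], with $\alpha_c=0.54$, $b=0.136$, $V_0=0.149$, $\sigma=1.1$ and $m_c=1.4$. Write a mass as $M=2m_c+V_0+\varepsilon/m_c$. The reduced radial equation is $hu=\varepsilon u$ with $u(0)=0$, where

$$h=-\frac{d^2}{dr^2}+\frac{l(l+1)}{r^2}+U,\qquad U=-\frac\kappa r+\beta r+W,\qquad W=Ae^{-\sigma^2r^2}. \tag{1}$$

Here $\kappa=\frac43m_c\alpha_c=1.008$, $\beta=m_cb=0.1904$ and $A=\frac{32\pi\alpha_c}{9m_c}(\sigma/\sqrt\pi)^3\,\vec S_c\cdot\vec S_{\bar c}$. The theorems hold for all $\kappa\ge0$, $\beta>0$, $\sigma>0$, real $A$ and $l=0,1,2,\dots$. The exact levels are $\varepsilon_1<\varepsilon_2<\dots$, with real normalized eigenfunctions $u_n$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|_2$ refer to $L^2(dr)$, and square brackets denote quadratic forms.

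The limitation of the uniform grid is easy to see. An S wave has $u''(0)=-\kappa u'(0)$, so its sine transform behaves as $\kappa u'(0)/k^3$. The Colbert–Miller basis contains no momenta above $\pi/\Delta r$. For $\kappa>0$, the $L^2$ error of any function in that basis is therefore at least a constant times $(\Delta r)^{5/2}$.

### 2.1 The bounding matrices

Choose $N\ge2$ and $\lambda>0$. Let $2\lambda r_1<\dots<2\lambda r_N$ be the zeros of the Laguerre polynomial $L_N^{(2l+1)}$. The DVR Hamiltonian is $H_{ij}=T_{ij}+U(r_i)\delta_{ij}$, with

$$T_{ij}=\frac{2(-1)^{i-j}}{(r_i-r_j)^2}\quad(i\ne j),\qquad T_{ii}=\frac13\left[\frac{2\lambda(N+l+1)}{r_i}+\frac{2l(l+1)}{r_i^2}-\lambda^2\right]. \tag{2}$$

Put

$$a=\frac{\sqrt{N(N+2l+1)}}{2\lambda},\qquad d=\frac{N+l}{\lambda},\qquad \nu=\min(\lambda^2,2\beta d),\qquad\theta=\frac{\nu}{\lambda^2},$$

and define

$$H^+_{ij}=H_{ij}+\frac{(-1)^{i+j}}{2\lambda}\Big[\beta+2\sigma|A|\,e^{-\sigma^2(r_i-r_j)^2}\Big], \tag{3}$$

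$$H^-_{ij}=H_{ij}-\frac{(-1)^{i+j}}{2\lambda}\left[\frac{\frac12(1-\theta)\lambda N+2\beta d^2+2\beta(r_i-d)(r_j-d)}{a^2}+3\sigma|A|\,e^{-\sigma^2(r_i-r_j)^2}\right]. \tag{4}$$

Let $\varepsilon_n^\pm$ be their eigenvalues in increasing order.

**Theorem 1.** *Suppose $\nu\ge\kappa^2/4+|A|$ and $2\nu d>\kappa+3|A|/(2\sigma)$. Set*

$$\varepsilon_*=2\sqrt{\beta\left(2\nu d-\kappa-\tfrac{3|A|}{2\sigma}\right)}-\nu .$$

*Then $\min(\varepsilon_n^-,\varepsilon_*)\le\varepsilon_n\le\varepsilon_n^+$ for every $n\le N$.*

**Theorem 2.** *Fix $n$, $l$ and the potential. For the following choices of $\lambda$, Theorem 1 applies for all large $N$, and $\varepsilon_*\to\infty$.*

*(a) If $A=0$ and $\lambda=(2\beta N)^{1/3}$, then $\varepsilon_n^+-\varepsilon_n^-\le e^{CN^{1/3}}(7+4\sqrt3)^{-N}$.*

*(b) If $A$ is arbitrary and $\lambda=\Lambda\sqrt N$ with $\Lambda>0$ fixed, then $\varepsilon_n^+-\varepsilon_n^-\le Ce^{-cN^{3/4}}$.*

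Throughout, $C$ and $c$ are positive constants independent of $N$. They do not enter the bounds of Theorem 1.

### 2.2 Proof of the bounds

We work with the inner product $\langle u,v\rangle=\int_0^\infty uv\,dr/r$ and its norm $\|\cdot\|$. The Sturmian functions [18]

$$e_k=(-1)^k\sqrt{\frac{k!}{(k+2l+1)!}}\;x^{l+1}e^{-x/2}L_k^{(2l+1)}(x),\qquad x=2\lambda r,\quad k\ge0,$$

form an orthonormal basis. With $K=r\left(-\partial_r^2+l(l+1)/r^2+\lambda^2\right)$, they satisfy

$$Ke_k=2\lambda^2d_ke_k,\qquad re_k=a_{k+1}e_{k+1}+d_ke_k+a_ke_{k-1},$$

where $d_k=(k+l+1)/\lambda$ and $a_k=\sqrt{k(k+2l+1)}/(2\lambda)$. Thus $a=a_N$ and $d=d_{N-1}$.

For $u=\sum c_ke_k$, the kinetic and centrifugal energy is

$$T[u]=K[u]-\lambda^2\langle u,ru\rangle=\frac\lambda2\sum_{k\ge0}\left(\sqrt k\,c_{k-1}-\sqrt{k+2l+1}\,c_k\right)^2. \tag{5}$$

With $f(r)=rW(r)$, the form of $h-\varepsilon$ is

$$\mathcal E[u]=T[u]-\kappa\|u\|^2+\beta\|ru\|^2-\varepsilon\langle u,ru\rangle+\langle u,fu\rangle. \tag{6}$$

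Let $P$ project onto $e_0,\dots,e_{N-1}$, and write $u=p+q$ with $p=Pu$. Let $X=PrP$ on the range of $P$. By (5), $0<X\le2d$. Take orthonormal eigenvectors $\chi_j$ of $X$ and put $z_j=\langle e_{N-1},\chi_j\rangle$.

**Lemma 1.** *The eigenvalues of $X$ are the $r_j$. With a suitable choice of signs, $az_j=(-1)^j\sqrt{r_j/(2\lambda)}$. In the coordinates $y_j=\sqrt{r_j}\,\langle\chi_j,p\rangle$ we have $\|p\|_2^2=y^Ty$, and $T[p]$ has the matrix (2).*

*Proof.* If $X\chi_j=r_j\chi_j$, the recurrence gives

$$(r-r_j)\chi_j=az_je_N. \tag{7}$$

So $z_j\neq0$, the eigenvalues are the zeros of $e_N$, and $\chi_j(r_i)=0$ for $i\ne j$. Since $K$ preserves the range of $P$, its matrix is $K_{ij}=(K\chi_j)(r_i)/\chi_i(r_i)$.

The differential equation for $e_N$ gives $e_N''(r_i)=0$. Hence $K_{ij}=2r_iz_j/[z_i(r_i-r_j)^2]$ for $i\neq j$. Symmetry of $K$ forces $z_i^2/r_i$ to be constant. The constant follows from $\sum z_i^2=1$ and $\sum r_i=\operatorname{tr}X=2\lambda a^2$.

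On the diagonal, use

$$\frac{\chi_i''(r_i)}{\chi_i(r_i)}=\frac{e_N'''(r_i)}{3e_N'(r_i)}=\frac13\left[\frac{l(l+1)}{r_i^2}+\lambda^2-\frac{2\lambda(N+l+1)}{r_i}\right].$$

Then $T_{ij}=K_{ij}/\sqrt{r_ir_j}-\lambda^2\delta_{ij}$ equals (2). Finally, $\|p\|_2^2=\langle p,Xp\rangle=y^Ty$. ∎

Let $\gamma(s)=e^{-s^2/4\sigma^2}/(2\sigma\sqrt\pi)$. Put $v_j=az_j\langle\chi_j,p\rangle$ and $\hat v(s)=\sum_j v_je^{isr_j}=a\langle e_{N-1},e^{isX}p\rangle$, and define

$$G[p]=\sum_{i,j}v_iv_je^{-\sigma^2(r_i-r_j)^2}=\int_{\mathbb R}\gamma(s)|\hat v(s)|^2ds\ge0 .$$

Lemma 1 and the identity $a_{N-1}c_{N-2}=\langle e_{N-1},(X-d)p\rangle$ give

$$y^T(H-\varepsilon)y=T[p]-\kappa\|p\|^2+\beta\|Xp\|^2-\varepsilon\langle p,Xp\rangle+\langle p,f(X)p\rangle, \tag{8}$$

$$y^T(H^+-H)y=\beta a^2c_{N-1}^2+2\sigma|A|G[p],\qquad y^T(H-H^-)y=D[p]+3\sigma|A|G[p], \tag{9}$$

where

$$D[p]=\left[\tfrac12(1-\theta)\lambda N+2\beta d^2\right]c_{N-1}^2+2\beta a_{N-1}^2c_{N-2}^2 .$$

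In particular, $H^-\le H\le H^+$. The next lemma shows that $G$ controls the whole error made in sampling the Gaussian on the mesh.

**Lemma 2.** *$|\langle p,(f-f(X))p\rangle|\le\sqrt\pi\,\sigma|A|\,G[p]$ and $|\langle q,fp\rangle|\le|A|\,G[p]^{1/2}\|q\|$.*

*Proof.* Let $f[\cdot,\cdot]$ and $f[\cdot,\cdot,\cdot]$ be divided differences. Eq. (7) gives

$$(f-f(X))p=e_N\sum_jv_jf[r_j,r].$$

Using $\langle\chi_i,e_N\rangle=0$ and (7) once more,

$$\langle p,(f-f(X))p\rangle=\Big\langle e_N,\ e_N\sum_{i,j}v_iv_jf[r_i,r_j,r]\Big\rangle .$$

It suffices to bound the two sums uniformly in $r$.

We have $f(r)=iA\int\gamma'(t)e^{itr}dt$. For $t>0$, the divided differences of $e^{itr}$ are

$$i\int_0^te^{isr_j+i(t-s)r}ds\qquad\text{and}\qquad-\iint_{s,s'\ge0,\ s+s'\le t}e^{isr_i+is'r_j+i(t-s-s')r}\,ds\,ds',$$

and $t<0$ gives the complex conjugates. Also $|\hat v|$ is even, and $\int_s^\infty|\gamma'|=\gamma(s)$ for $s\geq0$. By the Cauchy–Schwarz inequality,

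$$\Big|\sum_jv_jf[r_j,r]\Big|\le|A|\int_{\mathbb R}\gamma|\hat v|\le|A|\,G^{1/2}.$$

Since $\gamma(s+s')\le\gamma(s)\gamma(s')/\gamma(0)$ for $s,s'\ge0$,

$$\Big|\sum_{i,j}v_iv_jf[r_i,r_j,r]\Big|\le\frac{2|A|}{\gamma(0)}\left(\int_0^\infty\gamma|\hat v|\right)^2\le\frac{|A|\,G}{2\gamma(0)}=\sqrt\pi\,\sigma|A|\,G .$$

Together with $\langle q,f(X)p\rangle=0$, this proves both claims. ∎

*Proof of Theorem 1.* From (6) and (8),

$$\mathcal E[p]-y^T(H-\varepsilon)y=\beta a^2c_{N-1}^2+\langle p,(f-f(X))p\rangle. \tag{10}$$

By Lemma 2, $\mathcal E[p]\le y^T(H^+-\varepsilon)y$. The min–max principle gives $\varepsilon_n\le\varepsilon_n^+$.

For the lower bound, let $-\nu\le\varepsilon\le\varepsilon_*$ and $\rho=(\varepsilon+\nu)/(2\beta)$. Then $\beta\rho^2\le2\nu d-\kappa-3|A|/(2\sigma)$, which implies $0\le\rho\le2d$. Since $\theta T=\theta K-\nu r$, we can complete a square in (6):

$$\mathcal E[u]=(1-\theta)T[u]+\theta K[u]+\beta\|(r-\rho)u\|^2-(\kappa+\beta\rho^2)\|u\|^2+\langle u,fu\rangle. \tag{11}$$

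The same rewriting applies to (8), with $X$ in place of $r$. We estimate four of the terms.

1. Dropping the terms $k\ge N$ in (5) gives $T[u]\ge T[p]-\frac12\lambda Nc_{N-1}^2$.

2. Since $K$ is diagonal, $\theta K[u]\ge\theta K[p]+2\nu(d+1/\lambda)\|q\|^2$.

3. The components $k\le N-2$ of $(r-\rho)u$ depend only on $p$. Keeping only these, and using $|d-\rho|\le d$,
$$\begin{aligned}\|(r-\rho)u\|^2&\ge\|(X-\rho)p\|^2-\big((d-\rho)c_{N-1}+a_{N-1}c_{N-2}\big)^2\\&\ge\|(X-\rho)p\|^2-2d^2c_{N-1}^2-2a_{N-1}^2c_{N-2}^2 .\end{aligned}$$

4. Lemma 2, together with $2G^{1/2}\|q\|\le\sigma G+\|q\|^2/\sigma$ and $|f|\le|A|/(2\sigma)$, gives
$$\langle u,fu\rangle\ge\langle p,f(X)p\rangle-3\sigma|A|G[p]-\frac{3|A|}{2\sigma}\|q\|^2 .$$

Adding these, we obtain for every $u$ of finite energy

$$\mathcal E[u]\ge y^T(H^--\varepsilon)y+\frac{2\nu}{\lambda}\|q\|^2. \tag{12}$$

The hydrogen bound gives $\varepsilon_n\ge-\kappa^2/4-|A|\ge-\nu$. If $\varepsilon_n\le\varepsilon_*$, we may therefore take $\varepsilon=\varepsilon_n$. Then $\mathcal E\le0$ on the span of $u_1,\dots,u_n$. By (12), $P$ is injective on this span, and $H^--\varepsilon_n$ is nonpositive on its $n$-dimensional image. Hence $\varepsilon_n^-\le\varepsilon_n$. ∎

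### 2.3 Proof of the convergence rates

In both cases of Theorem 2 we have $\lambda\to\infty$, $\lambda/N\to0$ and $\nu=(2+o(1))\beta d$. Hence $\varepsilon_*=(2+o(1))\beta d\to\infty$.

We first estimate the coefficients $c_k$ of a fixed eigenfunction $u_n$. It is known that letting $\lambda$ grow with $N$ accelerates Laguerre expansions [19]; here we need explicit rates. Put $\tau_m=\sum_{k\ge m}(k+1)|c_k|$.

**Lemma 3.** *In case (a), $\tau_{N-2}\le e^{CN^{1/3}}(2+\sqrt3)^{-N}$. In case (b), $\tau_{\lfloor N/2\rfloor}\le Ce^{-cN^{3/4}}$.*

*Proof.* By the Frobenius method, $w=u_n/r^{l+1}$ is entire. We shall write

$$w(r)=\frac1{2\pi i}\int_{\mathcal C}g(t)e^{-tr}dt\qquad(r>0), \tag{13}$$

with $\operatorname{Re}t\ge1$ on $\mathcal C$ for large $N$. The Laplace transform of a Laguerre polynomial gives

$$\langle e_k,r^{l+1}e^{-tr}\rangle=\sqrt{\frac{(k+2l+1)!}{k!}}\,\frac{(2\lambda)^{l+1}\zeta^k}{(\lambda+t)^{2l+2}},\qquad\zeta=\frac{\lambda-t}{\lambda+t}.$$

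Since $1-|\zeta|^2=4\lambda\operatorname{Re}t/|\lambda+t|^2$, summing over $k\geq m$ gives, for $m\le N$,

$$\tau_m\le N^C\int_{\mathcal C}|g(t)|\,|\zeta|^m(1+|t|)^C\,|dt|. \tag{14}$$

We use the Liouville–Green theorem [20, Ch. 6] in the following form. Let $r_0=\varepsilon_n/\beta$, and consider $u''=[\beta(r-r_0)+O(1/|r|)]u$ with an analytic coefficient.

- The solution that decays on the positive axis is asymptotic to a multiple of $(r-r_0)^{-1/4}\exp[-\frac23\sqrt\beta(r-r_0)^{3/2}]$. This holds uniformly in any sector about that axis, of half-angle at most $2\pi/3$, in which the $O(1/|r|)$ bound holds.
- If the bound holds in $|\arg(r_0-r)|\le\pi/3$, that sector has a basis of solutions of the same form, with the two signs in the exponent.

*Case (a).* The bound holds in all directions. In the second sector $\operatorname{Re}(r-r_0)^{3/2}\le0$, so the minus sign dominates there. With the principal branch, for all complex $r$,

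$$|w(r)|\le C(1+|r|)^{-5/4}\exp\left[-\tfrac23\sqrt\beta\operatorname{Re}(r-r_0)^{3/2}\right].$$

Define $g(t)=\int_{-\infty}^\infty w(r)e^{tr}dr$ for $\operatorname{Re}t>0$, and shift the path to the horizontal line through $r_0+t^2/\beta$. Write $r=r_0+\omega^2/\beta$ with $\operatorname{Re}\omega\ge0$. The total exponent is

$$\operatorname{Re}\left(tr_0+\frac{t\omega^2}{\beta}-\frac{2\omega^3}{3\beta}\right).$$

Its derivative along the line is $\operatorname{Re}(t-\omega)$, and $\operatorname{Re}\omega$ is nondecreasing along the line. The maximum is therefore at $\omega=t$, so

$$|g(t)|\le C\exp\operatorname{Re}\left(r_0t+\frac{t^3}{3\beta}\right).$$

Fourier inversion gives (13) on the line $t=\lambda(\frac{\sqrt3}2\pm i\sqrt Y)$, $Y\ge0$. Because $\lambda^3=2\beta N$, on this line $|g||\zeta|^N\le Ce^{C\lambda}e^{N\Phi(Y)}$, where

$$\Phi(Y)=\sqrt3\left(\tfrac14-Y\right)+\frac12\ln\frac{Y+\frac74-\sqrt3}{Y+\frac74+\sqrt3}.$$

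The derivative $\Phi'=\sqrt3/[(Y+\frac74)^2-3]-\sqrt3$ is decreasing and vanishes at $Y=\frac14$. Hence $\Phi\le\Phi(\frac14)=-\ln(2+\sqrt3)$. Also $\Phi\le\sqrt3(\frac14-Y)$, so

$$e^{N\Phi}\le(2+\sqrt3)^{1-N}e^{\sqrt3(1/4-Y)}.$$

Since $|\zeta|$ is bounded below on the line, (14) proves the claim.

*Case (b).* The Gaussian decays in the sector $|\arg(r+1)|\le\pi/8$, so $|w|\le Ce^{-c|r|^{3/2}}$ there. Define $g(t)=\int_{-1}^\infty w(r)e^{tr}dr$. This function is entire, and $|g|\le Ce^{C|t|^3}$.

For $\arg t=\pm3\pi/8$, rotate the path to $\arg(r+1)=\pm\pi/8$. This gives $|g|\le Ce^{-\operatorname{Re}t}$. Eq. (13) holds on these two rays: doing the $t$ integral first reduces it to Cauchy's formula on the boundary of the sector.

Now replace the part $|t|<\delta N^{1/4}$ of the rays by the arc $|t|=\delta N^{1/4}$ through the positive axis. On the resulting contour,

$$\ln|\zeta|\le-\tfrac12(1-|\zeta|^2)\le-c\min(|t|/\lambda,\ \lambda/|t|).$$

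Take $m=\lfloor N/2\rfloor$. On the arc, $|g||\zeta|^m\le C\exp[(C\delta^3-c\delta)N^{3/4}]$, and we fix $\delta$ so that the exponent is negative. On the rays,

$$|t|+N\min(|t|/\lambda,\ \lambda/|t|)\ge c\,(N^{3/4}+|t|).$$

Eq. (14) completes the proof. ∎

We also need two estimates for $G$, which matters only in case (b):

$$G[p]\le Ce^{-cN}\|p\|^2\ \text{ if }c_k=0\text{ for }k>3N/4;\qquad G[p]\le o(d^2)\|p\|^2\ \text{ for all }p. \tag{15}$$

For the first, let $m=\lfloor N/5\rfloor$. As $X$ is tridiagonal, $\langle e_{N-1},X^jp\rangle=0$ for $j<m$. Taylor's theorem gives $|\hat v(s)|\le a\|p\|(2d|s|)^m/m!$. This is at most $a\|p\|e^{-m}$ for $|s|\le m/(2e^2d)$. That cutoff is of order $\sqrt N$, so the remaining $s$ have $\gamma$-weight at most $Ce^{-cN}$.

For the second, the Hilbert–Schmidt bound gives

$$G[p]\le a^2\|p\|^2\Big(\sum_{i,j}z_i^2z_j^2e^{-2\sigma^2(r_i-r_j)^2}\Big)^{1/2}.$$

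The probability measure with weights $z_i^2$ at the points $r_i/d\in[0,2]$ has moments $\langle e_{N-1},(X/d)^je_{N-1}\rangle$. These tend to the moments of the half-infinite Jacobi matrix with diagonal $1$ and off-diagonal $\frac12$, whose spectral measure is the semicircle law. That law has no atoms and $d\to\infty$, so the double sum tends to zero. Since $a\le d$, the estimate follows.

Next we show that the subtraction in (4) creates no spurious low levels.

**Lemma 4.** *In both cases, $\liminf_{N\to\infty}\varepsilon_n^-\ge\varepsilon_n$.*

*Proof.* Fix $\varepsilon<\varepsilon_n$, and let $B$ be the matrix of the form (8) in the basis $e_k$. We apply the IMS localization formula [21] in the index $k$.

Let $\vartheta$ be a Lipschitz function equal to $0$ on $[0,\frac12]$ and to $\pi/2$ on $[\frac34,1]$. Let $\xi$ and $\eta$ be diagonal with entries $\cos\vartheta(k/N)$ and $\sin\vartheta(k/N)$. Then

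$$B-\xi B\xi-\eta B\eta=\tfrac12[\xi,[\xi,B]]+\tfrac12[\eta,[\eta,B]].$$

The banded part of $B$ has entries $O(\lambda N+d^2)$, so it contributes $O(\lambda/N+\lambda^{-2})$ in norm. The Fourier formula for $f$ gives $\|[\xi,f(X)]\|\le C\|[\xi,X]\|=O(1/\lambda)$, and likewise for $\eta$. The right side is thus $o(1)$.

Moreover, $D[p]=D[\eta p]$ and $G[p]\le2G[\xi^2p]+2G[\eta^2p]$. Using (9), (10), (15) and Lemma 2,

$$y^T(H^--\varepsilon)y\ge\mathcal E[\xi p]-o(1)\|\xi p\|^2+\langle\eta p,B\eta p\rangle-D[\eta p]-o(d^2)\|\eta p\|^2 .$$

For the terms in $\eta p$, rewrite $B$ as in (11), where now $\rho=(1+o(1))d$. Drop $\beta(X-\rho)^2$ and $(1-\theta)(T-\frac12\lambda Nc_{N-1}^2)$, which are both nonnegative. Up to bounded terms, what remains is diagonal, with entries

$$\left(4d_k/d-1+o(1)\right)\beta d^2,$$

reduced by $2\beta d^2$ at $k=N-1$ and by at most $\beta d^2/2$ at $k=N-2$. For $k\ge N/2$, all these entries are at least $(1-o(1))\beta d^2$.

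Suppose $\xi p$ is $L^2(dr)$-orthogonal to $u_1,\dots,u_{n-1}$. Then $\mathcal E[\xi p]\ge(\varepsilon_n-\varepsilon)\|\xi p\|_2^2$. The hydrogen bound also gives $\|\xi p\|^2\le\mathcal E[\xi p]+C\|\xi p\|_2^2$. Together these give $\mathcal E[\xi p]\ge c\|\xi p\|^2$.

For large $N$, the matrix $H^--\varepsilon$ is therefore positive definite on a subspace of codimension at most $n-1$. Hence $\varepsilon_n^->\varepsilon$. ∎

*Proof of Theorem 2.* Let $\tau$ be the bound in Lemma 3, and write $\lesssim$ for inequalities that hold up to a power of $N$. Take $u_n=p+q$ and $\varepsilon=\varepsilon_n$. Let $\tilde p$, with coordinates $\tilde y$, be any vector in the range of $P$. The eigenvalue equation gives

$$|\mathcal E(\tilde p,p)|=|\mathcal E(\tilde p,q)|\lesssim\tau\|\tilde p\|,\qquad|\mathcal E[p]|=|\mathcal E[q]|\lesssim\tau^2 .$$

By (9), (10) and Lemma 2, the quadratic forms of $H^\pm-\varepsilon$ differ from $\mathcal E$ by at most a power of $N$ times the nonnegative form

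$$c_{N-1}^2+c_{N-2}^2+|A|G.$$

On $\tilde p$ this form is $\lesssim\|\tilde p\|^2$. On $p$ it is $\lesssim\tau^2$; in case (b), split $p$ at $k=N/2$ and use (15). Hardy's inequality gives $\|\tilde p\|^2\le2K[\tilde p]^{1/2}|\tilde y|$, so $\|\tilde p\|\lesssim|\tilde y|$. The Cauchy–Schwarz inequality now yields

$$|(H^\pm-\varepsilon_n)y|\lesssim\tau,\qquad|y^T(H^\pm-\varepsilon_n)y|\lesssim\tau^2,\qquad|y|\to1. \tag{16}$$

So each fixed exact level has an eigenvalue of $H^\pm$ within $o(1)$ of it. With Lemma 4 and $H^-\le H^+$, this shows that $\varepsilon_j^\pm\to\varepsilon_j$ for each fixed $j$.

All eigenvalues of $H^\pm$ other than $\varepsilon_n^\pm$ therefore stay a fixed distance from $\varepsilon_n$. Expand $y$ in eigenvectors of $H^\pm$. By the first estimate in (16), those other eigenvalues carry weight $\lesssim\tau^2$ and contribute $\lesssim\tau^2$ to $y^T(H^\pm-\varepsilon_n)y$. The second estimate then gives $|\varepsilon_n^\pm-\varepsilon_n|\lesssim\tau^2$. Since $(2+\sqrt3)^2=7+4\sqrt3$, both rates follow. ∎

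### 2.4 A six-point example

Take the spin-independent part of the model ($A=0$), with $l=0$, $N=6$ and $\lambda=1.25$. Then $d=4.8$, $\nu=1.5625$, $\theta=1$ and $\varepsilon_*>1.7$, and the hypotheses of Theorem 1 hold.

Put $s=0.4(\varepsilon+1.5625)$ and $\beta_0=0.16\beta=0.030464$. In the variables $\sqrt j\,c_{j-1}$, $j=1,\dots,6$, the form of $H^+-\varepsilon$ is symmetric and pentadiagonal:

$$F_{jj}=2.5-\frac{1.008}{j}-2s+6j\beta_0,\qquad F_{j,j+1}=(4j+2)\beta_0-s,\qquad F_{j,j+2}=(j+1)\beta_0 .$$

For $H^--\varepsilon$, subtract $12\beta_0$ from $F_{55}$ and $55\beta_0$ from $F_{66}$. Gaussian elimination by hand, starting from $j=6$, gives the pivots in Table 1.

**Table 1.** Pivots at two trial masses.

| Matrix | $M$ (MeV) | $s$ | $j=6$ | 5 | 4 | 3 | 2 | 1 |
|---|---|---|---|---|---|---|---|---|
| $H^-$ | 3072.3 | 0.694048 | 0.365088 | 1.457099 | 1.514843 | 1.270735 | 0.857912 | $+0.000080$ |
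| $H^+$ | 3072.4 | 0.694104 | 2.040496 | 1.823832 | 1.568193 | 1.273560 | 0.857951 | $-0.000097$ |

The first form is positive definite, and the second has a negative direction. By Theorem 1,

$$3072.3\ \text{MeV}<M_{1S}<3072.4\ \text{MeV}.$$

## 3 Decay properties

Decay widths require bounds on the wavefunctions. Let $y^{(k)}$ be orthonormal eigenvectors of $H^+$, and put $\varphi_k=\sum_jy_j^{(k)}\chi_j/\sqrt{r_j}$. These functions are orthonormal in $L^2(dr)$, and $h[\varphi_k]\le\varepsilon_k^+$.

Suppose that Theorem 1 applies, that $\varepsilon_{n+1}^+\le\varepsilon_*$, and that the first $n+1$ brackets are disjoint. In the setting of Theorem 2, this holds for all large $N$. Define

$$\delta_k=\varepsilon_k^+-\varepsilon_k^-,\qquad S_m=\frac{\delta_1+\dots+\delta_m}{\varepsilon_{m+1}^--\varepsilon_m^+},\qquad S_0=0,\qquad Z_n=2(S_{n-1}+S_n),$$

$$Y_n=\delta_n+\left(|\varepsilon_n^+|+\tfrac12\kappa^2+|A|\right)Z_n,\qquad\Delta_n^2=Z_n+(8+1/\beta)Y_n .$$

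Write $\|v\|_*^2=\int(1+r+r^{-2})v^2dr$.

**Theorem 3.** *With the sign of $u_n$ chosen suitably, $\|u_n-\varphi_n\|_*\le\Delta_n$. Hence, for any two such states $i,f$ and any function with $|O(r)|\le C_O(1+r+r^{-2})$,*

$$|(u_f,Ou_i)-(\varphi_f,O\varphi_i)|\le C_O\left(\Delta_f\|\varphi_i\|_*+\Delta_i\|\varphi_f\|_*+\Delta_f\Delta_i\right). \tag{17}$$

*The right side is at most $e^{CN^{1/3}}(2+\sqrt3)^{-N}$ in case (a) and $Ce^{-cN^{3/4}}$ in case (b).*

*Proof.* The first step is a standard eigenvector estimate; compare [14]. Let $w_j^{(m)}=\sum_{k\le m}(\varphi_k,u_j)^2\in[0,1]$, and put

$$J_m=\sum_{j>m}w_j^{(m)}=\sum_{j\le m}\left(1-w_j^{(m)}\right).$$

Then

$$\sum_{k\le m}\delta_k\ge\sum_{k\le m}\left(h[\varphi_k]-\varepsilon_k\right)\ge(\varepsilon_{m+1}-\varepsilon_m)J_m ,$$

so $J_m\le S_m$. It follows that $(\varphi_n,u_n)^2=w_n^{(n)}-w_n^{(n-1)}\ge1-S_n-S_{n-1}$. Choosing the overlap nonnegative, $v=\varphi_n-u_n$ satisfies $\|v\|_2^2\le Z_n$.

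Next, $h[v]-\varepsilon_n\|v\|_2^2=h[\varphi_n]-\varepsilon_n\le\delta_n$. Since $-\frac12\partial_r^2-\kappa/r\ge-\kappa^2/2$,

$$\tfrac12\|v'\|_2^2+\beta\int rv^2dr\le Y_n .$$

Hardy's inequality $\|v/r\|_2\le2\|v'\|_2$ gives $\|v\|_*\le\Delta_n$. Eq. (17) follows from the Cauchy–Schwarz inequality, and the rates follow from Theorem 2. ∎

For the operators used below, the integrals involving $\varphi$ reduce to elementary functions and the error function. We write $\langle O\rangle=(u,Ou)$ for an eigenfunction $u$.

### 3.1 Leptonic decay widths

The leptonic width of a vector S state is [22]

$$\Gamma_{ee}=\frac{4\alpha^2e_c^2}{M^2}|R(0)|^2\left(1-\frac{16\alpha_s}{3\pi}\right),\qquad R(0)=u'(0).$$

To avoid extrapolating to the origin, we use a known sum rule [23]. Let $Q=u'^2+[\varepsilon-U-l(l+1)/r^2]u^2$. Then $Q'=[2l(l+1)/r^3-U']u^2$, and integration gives

$$\langle U'\rangle=\begin{cases}|R(0)|^2,&l=0,\\ 2l(l+1)\langle r^{-3}\rangle,&l\ge1.\end{cases} \tag{18}$$

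The function $U'=\kappa/r^2+\beta+W'$ is admissible in (17). Thus $|R(0)|^2$ and $\Gamma_{ee}$ are enclosed. So are the first-order spin-orbit and tensor shifts of ref. [4], which involve only $\langle r^{-3}\rangle$ and $\langle r^{-1}\rangle$.

Radii follow in the same way. Integrating the derivative of $r^2Q-2ruu'+u^2$ gives

$$5\beta\langle r^2\rangle=4\varepsilon\langle r\rangle+3\kappa-2l(l+1)\langle r^{-1}\rangle-\langle4rW+r^2W'\rangle ,$$

and every expectation value on the right is covered by (17).

In the radii table of ref. [4], the entries for $|R(0)|^2$ from $\psi(2S)$ to $\psi(5S)$ repeat the radii of the same rows digit for digit. They appear to be a copying slip and should not be used as benchmarks.

### 3.2 M1 radiative transitions

For equal orbital angular momenta and a spin flip, the width is [3]

$$\Gamma_{M1}=\frac43\,\frac{2J_f+1}{2l+1}\,\frac{e_c^2\alpha}{m_c^2}\,(u_f,u_i)^2E_\gamma^3\,\frac{E_f}{M_i}.$$

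Here $E_\gamma=(M_i^2-M_f^2)/(2M_i)$ and $E_f=M_i-E_\gamma$. The mass brackets enclose the kinematic factors, and (17) with $O=1$ encloses the overlap. The bound is absolute, so it also applies to hindered transitions, where the overlap is small.

### 3.3 E1 radiative transitions

With the angular factor $C_{fi}$ of ref. [3],

$$\Gamma_{E1}=\frac43\,C_{fi}\,e_c^2\alpha\,(u_f,ru_i)^2E_\gamma^3\,\frac{E_f}{M_i}.$$

We apply (17) with $O=r$; the two states may be computed on different meshes. All three widths are smooth functions of enclosed quantities, so their intervals shrink at the rates of Theorem 3.

## 4 Discussion and Summary

The matrices (3) and (4) need only the mesh points and the potential on the mesh. Diagonalizing them encloses the levels of the charmonium model on the whole half-line, including both the discretization error and the effect of the finite extent of the mesh. Theorem 3 extends the guarantee to every kind of quantity tabulated in ref. [4]. Because $H^-\le H\le H^+$, Theorem 2 also gives a convergence rate for the uncorrected Lagrange mesh.

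For this Hamiltonian, the brackets close faster than any power of $N$, whereas those of refs. [16,17] close algebraically. For the Cornell potential, each additional point asymptotically reduces our bound on the width by a factor $7+4\sqrt3\approx13.9$. This also improves on the rate $e^{-cN/\log N}$ of ref. [11], which gives no computable bracket. When the hyperfine term is treated at first order, its matrix element falls under (17) with the $A=0$ wavefunctions, and all the enclosures converge geometrically.

The result has limits. With the Gaussian included to all orders we prove only $e^{-cN^{3/4}}$, and methods without a guarantee may converge faster. We do not claim that either rate is optimal. The method is radial, so it does not answer the question of ref. [17] for general potentials. The bounds concern the model, not its agreement with experiment, and a floating-point implementation must still control rounding. No computer calculation was performed: Table 1 was worked by hand, and the full tables of ref. [4] have not been recomputed.

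In summary, two explicit corrections turn the DVR into a method with guaranteed and exponentially shrinking error bounds for the spectrum and decays of charmonium.

## References

1. J. J. Aubert et al., Phys. Rev. Lett. **33**, 1404 (1974); J. E. Augustin et al., ibid. **33**, 1406 (1974).
2. E. Eichten, K. Gottfried, T. Kinoshita, K. D. Lane and T. M. Yan, Phys. Rev. D **17**, 3090 (1978).
3. T. Barnes, S. Godfrey and E. S. Swanson, Phys. Rev. D **72**, 054026 (2005).
4. Bhaghyesh, *Charmonium Properties Using the Discrete Variable Representation (DVR) Method*, arXiv:2103.06445.
5. D. T. Colbert and W. H. Miller, J. Chem. Phys. **96**, 1982 (1992).
6. N. Barnea, *High-Order Matrix Numerov for Singular Potentials*, arXiv:2603.09350.
7. Y. Li and S. Shao, *Asymptotic-Recovery-Enriched Fourier Spectral Methods for the Schrödinger Equation with Point Singularities*, arXiv:2612.39226.
8. M. Vincke, L. Malegat and D. Baye, J. Phys. B **26**, 811 (1993); D. Baye, Phys. Rep. **565**, 1 (2015).
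9. C. Schwartz, J. Math. Phys. **26**, 411 (1985).
10. F. Buisseret and C. Semay, *Bound state equivalent potentials with the Lagrange mesh method*, arXiv:physics/0611146.
11. T. Cassidy, P. Gaudreau and H. Safouhi, *On the Computation of Eigenvalues of the Anharmonic Coulombic Potential*, arXiv:1511.04654.
12. N. W. Bazley and D. W. Fox, Phys. Rev. **124**, 483 (1961).
13. T. Kato, J. Phys. Soc. Jpn. **4**, 334 (1949).
14. H. F. Weinberger, *Variational Methods for Eigenvalue Approximation* (SIAM, 1974).
15. S. Lawrence and B. McPeak, *Quantum bootstrap for central potentials*, arXiv:2512.09041.
16. X. Liu, *Explicit Two-Sided Eigenvalue Bounds for Schrödinger Operators with Singular Potentials via Finite Element Method*, arXiv:2605.05177.
17. X. Liu, *Guaranteed Lower Eigenvalue Bounds for Spectral Galerkin Methods with Application to Schrödinger Operators*, arXiv:2607.04247.
18. M. Rotenberg, Ann. Phys. (N.Y.) **19**, 262 (1962).
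19. H. Hu and H. Yu, *Scaling Optimized Spectral Approximations on Unbounded Domains: The Generalized Hermite and Laguerre Methods*, arXiv:2602.03083.
20. F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
21. H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, *Schrödinger Operators* (Springer, 1987), Ch. 3.
22. R. Van Royen and V. F. Weisskopf, Nuovo Cim. A **50**, 617 (1967); W. Kwong, P. B. Mackenzie, R. Rosenfeld and J. L. Rosner, Phys. Rev. D **37**, 3210 (1988).
23. C. Quigg and J. L. Rosner, Phys. Rep. **56**, 167 (1979).
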